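# Growth exponents and anisotropic shrinkage of vacancy-coated antiphase domains in a two-dimensional binary alloy

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the motion of an antiphase boundary coated with vacancies from the Kawasaki dynamics of the Blume-Emery-Griffiths model. The results are rigorous for all couplings $|K|<J$. They concern a single polygonal domain of size $R\to\infty$, at temperatures below a constant times $1/\ln R$. In units of $t_0=e^{(J-K)/k_BT}$, the time needed for a macroscopic displacement depends on the shape. (i) It is of order $R^2$ if two adjacent sides have nonzero crystalline curvature. (ii) Otherwise it lies between $R^{7/3}/\ln R$ and $R^3$, so the motion is algebraic with an exponent between $1/3$ and $3/7$. (iii) If the curved sides of such a domain start with straight trails of vacancies, the exponent is exactly $1/3$. For rectangles we obtain the limiting equation of motion. Elongated rectangles collapse to needles, with different exponents for their two sides.

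## I. Introduction

After a quench through an order-disorder transition, the ordered domains of a pure alloy are expected to grow as $R\sim t^x$ with the Allen-Cahn exponent $x=1/2$ [1]. The single-domain form of this law says that a domain of size $R$ evolves on the time scale $R^2$. For the two-dimensional Ising model with zero-temperature spin-flip dynamics, this has been proved [2], and so has the limiting curvature flow [3].

Annealed defects complicate the picture. Simulations indicate that excess atoms produce only a slow transient [4,5]. For vacancies, early studies reported pinning [6] or logarithmic growth [7].

Porta, Frontera, Vives and Castán [8] simulated the Blume-Emery-Griffiths (BEG) model with Kawasaki dynamics. For attractive vacancies ($K<J$) they found anisotropic, algebraic growth with effective exponents below $1/2$. They observed plate-like domains and spikes of vacancies. They also identified the elementary mechanism: a flat wall is displaced starting from a corner, over a barrier $J-K$, and leaves vacancies at the vertices. Their conclusions rest on fits and snapshots.

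The closest rigorous work we know is that of Cicalese, Fusco and Savaré [9]. They evolve wetted BEG crystals by a deterministic variational scheme with a prescribed dissipation, and find crystalline flow or partial pinning. Such a scheme does not determine the kinetics of thermal atomic exchanges.

Here we start from those exchanges and work out the consequences of the mechanism of Ref. [8]. We prove that it gives both anisotropy and algebraic motion slower than the Allen-Cahn law, and we characterize the polygons for which the slowing down occurs.

Section II defines the model. Section III reduces its low-temperature dynamics to moves of whole sides. The results are stated and proved in Section IV, discussed in Section V and summarized in Section VI.

## II. The Model and Parameters

Each site $i=(i_1,i_2)$ of a periodic square lattice of even side $\ell$ holds an $A$ atom, a $B$ atom or a vacancy ($S_i=1,-1,0$). The Hamiltonian is

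$$\mathcal H=J\sum_{n.n.}S_iS_j+K\sum_{n.n.}S_i^2S_j^2,\qquad |K|<J .$$

This range contains all the attractive cases simulated in Ref. [8]. Each nearest-neighbor pair exchanges its contents at rate $\min(1,e^{-\beta\Delta\mathcal H})$, where $\beta=1/k_BT$. We set

$$\varepsilon=J-K,\qquad \Gamma=J-|K|,\qquad t_0=e^{\beta\varepsilon}.$$

In the variables $\sigma_i=(-1)^{i_1+i_2}S_i$, the two ordered phases are $\sigma=\pm1$, and an atom changes sign when it jumps. Call a bond *wrong* if it joins opposite signs. Since the number of vacancies is conserved,

$$\mathcal H=2J\,\#\{\text{wrong bonds}\}-\varepsilon\,\#\{\text{vacancy-vacancy bonds}\}+\text{const}.\tag{1}$$

A *coated polygon* is a simple closed lattice path of vacancies, with $\sigma=-1$ on the atoms inside and $\sigma=+1$ on those outside. Each corner may carry a *trail* of further vacancies, defined as follows.

Choose a frame in which the corner is the origin and its two sides lie on the positive axes. The trail is a path from the origin with steps $H=(0,-1)$ and $V=(-1,0)$. We code it by a word $w$, possibly empty, read from the corner. Horizontal sides have type $H$ and vertical sides type $V$. There are no other vacancies.

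A side *advances* relative to a corner if it moves towards the first quadrant of that corner, and *retreats* otherwise. A side is a *cap* if its two ends define the same advancing direction, and a *step* otherwise. Caps are the sides of nonzero crystalline curvature, and every polygon has at least four. A rectangle has only caps. A cross has four caps, no two of them adjacent.

We take the limit

$$R\to\infty,\qquad \ell^2R^4e^{-\beta\Gamma}\to0 .\tag{2}$$

Constants $c,C>0$ do not depend on $R$, $\ell$ or $\beta$. A polygon with a fixed number $n$ of corners is *regular* if its sides have lengths between $cR$ and $CR$, and if sides or trails that share no corner are at least $cR$ apart. We take $\ell$ large enough that periodic images are also this far apart.

A regular polygon has as many vacancy-vacancy bonds as vacancies. By Eq. (1), all regular polygons with the same number of vacancies have the same energy, which we take as zero.

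## III. Low-Temperature Dynamics

### A. Kinks

In a *kink state*, part of one side is shifted by one lattice unit. In the frame of the nearer corner, with word $w$, let $[w,k]_\pm$ be the state whose horizontal side occupies

$$(0,0),\dots,(k,0)\quad\text{and}\quad(k+1,\pm1),(k+2,\pm1),\dots$$

We allow $k\ge1$, and also $[w,0]_-$ when $w$ does not begin with $H$. A prime indicates that the kink is on the vertical side. Notice that $[\emptyset,0]_-$ and $[\emptyset,0]'_-$ are the same configuration. Kink states have energy $\varepsilon$.

**Table I.** Low-energy exchanges. The frame follows the corner. The mirror images, with $H$ and $V$ interchanged, are also included.

| Move | Transition | $\Delta\mathcal H$, left to right |
|---|---|---|
| (a) | $[w,k]_\pm\leftrightarrow[w,k+1]_\pm$ | $0$ |
| (b) | polygon with word $w\leftrightarrow[Hw,1]_-$ | $\varepsilon$ |
| (c) | polygon with word $Hw\leftrightarrow[w,1]_+$ | $\varepsilon$ |
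| (d) | $[w,1]_+\leftrightarrow[HVw,0]'_-$ | $0$ |

**Lemma 1.** *From a regular polygon or one of its kink states, any other exchange that alters the configuration leads to energy at least $\min(2\varepsilon,2J)=\varepsilon+\Gamma$.*

*Proof.* These states have no wrong bonds. Let $\nu(i)$ be the number of vacant neighbors of $i$. Every vacancy has $\nu\ge1$. Every atom has $\nu\le2$, with three exceptions up to mirror images, for which $\nu=3$:

$$(1,1)\text{ in }[w,1]_+,\qquad(1,-1)\text{ in }[Hw,1]_-,\qquad(0,-1)\text{ in }[VHw,0]_- .$$

An exchange of two atoms therefore creates a wrong bond and costs at least $2J$.

If an atom at $i$ jumps to a vacancy at $j$, Eq. (1) gives

$$\Delta\mathcal H=2J\mu+\varepsilon\,[\nu(j)+1-\nu(i)],$$

where $\mu$ counts the other neighbors of $j$ with sign $\sigma_i$. The bracket is at least $0$ in a polygon and at least $-1$ in a kink state. Hence $\mu\ge1$ leads to energy at least $2J$. This includes all jumps into a trail, because a trail site touches at least two atoms, all of the same sign.

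It remains to list the jumps with $\mu=0$ and final energy below $2\varepsilon$.

From a polygon they require $\nu(j)\le\nu(i)\le2$. Then $j$ touches both phases, so it is a non-corner site of a side, and $\nu(j)=\nu(i)=2$. Up to mirror images, either $i=(1,1)$, or $i=(1,-1)$ and the word begins with $H$. These are moves (b) and (c).

From a kink state they require $\nu(j)<\nu(i)$. If $\nu(j)=1$, then $j$ is one of the two vacancies at the kink. Its three neighboring atoms include just one of the minority sign, and this must be $i$. The move is (a), or the reverse of (b) or (c). If $\nu(j)=2$, then $i$ is one of the exceptional atoms. The only possibilities are $j=(0,1)$ in $[w,1]_+$ and $j=(0,0)$ in $[VHw,0]_-$. Both are of type (d). ∎

### B. Sweeps

Following a kink through Table I gives the rules below. Let $X$ be the type of the side on which it travels, and $Y$ the other letter.

*Emission.* A corner can emit a kink in three ways:

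1. $w\to Xw$, advancing, by move (b);
2. $Yw\to YXw$, advancing, by moves (c) and (d);
3. $Xw\to w$, retreating, by move (c).

*Travel.* Relative to the far corner, the labels "advancing" and "retreating" are preserved on a cap and interchanged on a step.

*Arrival.* An advancing kink is absorbed by $w\to Xw$. A retreating kink is absorbed by $Xw\to w$ or by $YXw\to Yw$. If it meets an empty word, the word stays empty and the kink continues along the next side as an advancing kink. In the remaining cases it reaches a dead end.

We call an emission followed by absorption at another corner a *sweep*. It displaces each side traversed by one unit. After passing an empty corner, the kink stops at the end of the next cap at the latest.

Let $\mathcal L_0$ be the generator in which each sweep occurs at rate $R/\lambda$, where $\lambda$ is the total length of the sides traversed. The corresponding time variable is $s=t/(Rt_0)$.

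**Lemma 2.** *Fix $A$, and follow the dynamics while the polygon is regular and $s\le AR^2$. Outside an event of vanishing probability, and after removal of a vanishing fraction of the time, it is a Markov chain on polygons with symmetric rates. Each jump consists of at most three sweeps. Its generator satisfies*

$$|\mathcal L\phi-\mathcal L_0\phi|\le\frac CR\max|\Delta\phi|,\tag{3}$$

*where the maximum is over the jumps from the current state.*

*Proof.* First keep only the moves of Table I. A polygon has at most $3n$ of them, each of rate $1/t_0$. All moves from kink states have rate 1.

The states $[w,1]_+$ and their mirror images have three moves, and we call them junctions. All other kink states have at most two. They form unbranched channels that end at polygons, junctions or dead ends. Each sweep corresponds to one channel, of length $\lambda+O(1)$.

By the gambler's ruin formulas, a kink entering a channel stays there for a mean time $O(R)$. Unless the channel has a dead end, the kink crosses it with probability $1/\lambda+O(R^{-2})$. From a junction, the kink falls to the adjacent polygon with probability $1/3$ at each visit. The probability of crossing a given adjacent channel first is therefore again $1/\lambda+O(R^{-2})$.

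Thus excursions from a polygon have mean duration $O(R)$, and those that cross at least $r$ channels have rate $O(R^{-r})/t_0$. Up to time $AR^3t_0$, the expected number with $r\ge4$ is $O(1/R)$, and we discard them. This gives Eq. (3).

The rate of a particular excursion is $1/t_0$ times the product of the inverse numbers of moves at the kink states visited. It is invariant under reversal, so the rates are symmetric.

The mean fraction of time spent in kink states is $O(R/t_0)\to0$, and the mean total is $O(R^4)$. By Lemma 1, the probability of any move outside Table I is at most

$$2\ell^2\left[AR^3t_0\,e^{-\beta(\varepsilon+\Gamma)}+CR^4e^{-\beta\Gamma}\right],$$

which vanishes by Eq. (2). ∎

We shall repeatedly use the following consequence of the rules.

**Cap inequality.** Consider a cap of type $X$ and length $R/r$, and the word at one of its ends. Under $\mathcal L_0$, a letter $X$ is inserted at rate at least $2r$. It is deleted at rate at most $2r$, and at most $r$ if the word does not begin with $X$. Likewise, the cap advances at rate at least $2r$ and retreats at rate at most $2r$.

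Indeed, emission 1 from either end always gives a sweep. A retreat requires emission 3 from one of the two ends.

## IV. Domain Growth Results

Let $P$ be a simple lattice polygon with $n$ corners. Start from the coated polygon $RP$ with empty trails. Let $t_\delta$ be the first time at which some side has been displaced by $\delta R$. We write $U\lesssim W$ if $U/W$ is bounded in probability in the limit (2).

**Theorem 1.** *For every sufficiently small $\delta>0$:*

*(i) If $P$ has two adjacent caps, then $R^2\lesssim t_\delta/t_0\lesssim R^2$.*

*(ii) Otherwise, $R^{7/3}/\ln R\lesssim t_\delta/t_0\lesssim R^3$.*

*(iii) In case (ii), start instead with every cap already advanced by $\lceil2\delta R\rceil$, with straight trails at its ends. Then $R^3\lesssim t_\delta/t_0\lesssim R^3$.*

For rectangles we can follow the whole macroscopic evolution.

**Theorem 2.** *Start from a rectangle with sides $\lfloor a_0R\rfloor$ and $\lfloor b_0R\rfloor$ and empty trails, and put $\tau=t/(R^2t_0)$. The side lengths divided by $R$ converge in probability to the solution of*

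$$\frac{da}{d\tau}=-\frac{2g(b/a)}{b},\qquad\frac{db}{d\tau}=-\frac{2g(a/b)}{a}.\tag{4}$$

*The convergence is uniform on compact subsets of $[0,\tau_*)$, where $\tau_*$ is the time at which $ab$ vanishes. The function $g$ is locally Lipschitz and does not depend on $J$ or $K$. Moreover:*

*(i) $8\le-d(ab)/d\tau\le12$, so that $a_0b_0/12\le\tau_*\le a_0b_0/8$.*

*(ii) As $\rho\to0$, $g(\rho)=4\sqrt\rho+O(\rho^{5/6})$ and $g(1/\rho)=4+O(\sqrt\rho)$.*

*(iii) If $a_0\ge4b_0$, then $a/b$ increases to infinity and $a$ tends to a limit $a_*>0$. As $\tau\to\tau_*$,*

$$b\sim\frac8{a_*}(\tau_*-\tau),\qquad a-a_*\sim\sqrt{32(\tau_*-\tau)}.\tag{5}$$

### A. Growth exponents: proof of Theorem 1

We use the chain of Lemma 2, stopped at the time $s_\delta$ corresponding to $t_\delta$. The total length of the trails equals the loss of perimeter relative to $RP$, which is at most $2n(3\delta R+4)$. For $\delta\le1/(100n)$ and large $R$ this is below $R/10$. The polygon therefore stays regular, with constants independent of $\delta$.

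*Case (i).* Jump rates and jump sizes are bounded, so $s_\delta\gtrsim R$.

For the upper bound, take a corner between two caps. Its word fails to begin with at least one of the two letters. By the cap inequality and Eq. (3), its length has drift at least $c>0$. This length stays below $R/10$, so $\langle s_\delta\rangle\le CR$.

*Upper bound in (ii) and (iii).* Let $\xi$ be the advance of one cap from its initial position. The cap inequality and Eq. (3) give

$$\mathcal L(\xi+2\delta R)^2\ge c-C\delta-C/R .$$

For small $\delta$ this is at least $c/2$. Optional stopping gives $\langle s_\delta\rangle\le CR^2$.

*Lower bound in (iii).* Initially, the word at each end of a cap is a long power of the letter of that cap, and all other words are empty. A kink emitted along a step then passes the empty corners and reaches a dead end. Only caps move, so the words keep this form until $s_\delta$.

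Under $\mathcal L_0$, each cap advances and retreats at equal rates. Hence $\mathcal L\sum_{\rm caps}\xi^2\le C$, and

$$\Pr(s_\delta\le s)\le Cs/(\delta R)^2 .$$

*Lower bound in (ii).* We show that the chain is confined to a small set of states, and then use reversibility.

Assign each letter of a word to the side of the same type that ends at that corner. Let $m$ be the total number of letters assigned to steps. Initially $m=0$.

A sweep of a single cap does not change $m$. A sweep that traverses only steps inserts one such letter and deletes one. Under $\mathcal L_0$, therefore, $m$ can change only when the word at an end of some cap is empty.

Fix such an end, and let $f$ be the number of letters in its word that are assigned to the cap. For $R^{-1}\le\theta\le1$, the cap inequality and Eq. (3) give

$$\mathcal Le^{-\theta f}\le-c\,\theta\,\mathbf 1_{f=0}+C\theta^2 .$$

Let $1\le s\le R^2$ and take $\theta=s^{-1/2}$. Integrating, we find that the mean time with $f=0$ before $s$ is at most $C\sqrt s$. The mean of the maximum of $m$ up to time $s$ is then at most $C(\sqrt s+s/R)\le C\sqrt s$.

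Choose

$$s=R^{4/3}/\ln R,\qquad M=R^{2/3}(\ln R)^{-1/4}.$$

With probability tending to one, $m\le M$ up to time $s$.

No corner belongs to two caps. A state is thus determined by the positions of the sides, the lengths of the words, and the locations and types of the letters assigned to steps. There are at most $(CR)^{2n+M}$ states with $m\le M$.

Suppress the jumps that lead to displacements above $\delta R+3$, and let the constant $\Lambda$ bound the total jump rate. The chain applies the symmetric stochastic matrix $Q=1+\mathcal L/\Lambda$ at the times of a Poisson process of rate $\Lambda$. For any such matrix, the Carne-Varopoulos inequality [10] states that

$$Q^k(\omega,\omega')\le2e^{-d(\omega,\omega')^2/2k},$$

where $d$ is the least number of jumps from $\omega$ to $\omega'$.

A displacement $\delta R$ requires $d\ge\delta R/3$. With probability tending to one, there are at most $2\Lambda s$ Poisson times before $s$. Summing over $k$ and over the final states,

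$$\Pr(s_\delta\le s)\le o(1)+4\Lambda s\,(CR)^{2n+M}\exp\left(-\frac{\delta^2R^2}{36\Lambda s}\right).$$

The logarithm of the last term is at most $CR^{2/3}(\ln R)^{3/4}-c\delta^2R^{2/3}\ln R$, which tends to $-\infty$. ∎

### B. Equation of motion: proof of Eq. (4) and Theorem 2(i)

In a rectangle, the words at the two ends of a side always contain equally many letters of its type. A retreating kink therefore never meets an empty word. Each horizontal sweep has rate $u=1/a$, and each vertical sweep has rate $v=1/b$.

First freeze $u$ and $v$, and consider the resulting chain on four arbitrary words, finite or infinite. For this auxiliary chain we treat a retreating arrival at an empty word as a dead end. The moves depend only on the first two letters of each word.

*Loss of memory.* Let $h_j(s)$ be the net number of letters added to word $j$. By the cap inequality, its drift is at least $\min(u,v)$. Hence $e^{-\theta h_j(s)+cs}$ is a supermartingale for suitable $\theta,c>0$. Fix $N\ge2$ with $4e^{-\theta(N-1)}\le1/2$.

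Run two copies independently for one unit of time. With probability at least some $p_0>0$, whatever the initial states, all eight words then begin with $H^N$. If this happens, let the copies make the same moves until the first time $T$ at which some word has suffered a net loss of $N-1$ letters. Until then their first two letters agree. Optional stopping gives

$$\langle e^{cT};\,T<\infty\rangle\le1/2 .$$

After a failure at either stage, start again. For small $\gamma>0$, the mean of $e^{\gamma\times\text{duration}}$ on the event that an attempt fails is at most $e^\gamma(1-p_0/2)<1$. The start of the final, successful attempt therefore has an exponential tail. During that attempt, the common prefixes grow without bound.

A stationary law $\pi$ exists by compactness. The coupling shows that it is unique, and hence has the symmetries of the rectangle. It is supported on infinite words. Averages of functions of the first two letters converge exponentially fast, uniformly in the initial state and locally uniformly in $u,v$.

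Their stationary values are locally Lipschitz in the rates. This follows from the exponential convergence and the identity

$$\pi'(\phi)-\pi(\phi)=\int_0^\infty\pi'\big[(\mathcal L_0'-\mathcal L_0)e^{s\mathcal L_0}\phi\big]\,ds,$$

where the prime refers to a second pair of rates.

*The function $g$.* The inward drift of a vertical side follows by counting sweeps.

**Table II.** Drift of a vertical side, in units of $v$.

| Words at its two ends | Advancing sweeps | Retreating sweeps | Drift |
|---|---|---|---|
| $V\dots$ and $V\dots$ | 2 | 2 | 0 |
| $V\dots$ and $HV\dots$ | 3 | 1 | 2 |
| $V\dots$ and $HH\dots$ | 3 | 0 | 3 |
| $H\dots$ and $H\dots$ | 4 | 0 | 4 |

Define $g(\rho)$ as the stationary average of the last column when $u/v=b/a=\rho$. By symmetry, a horizontal side has mean drift $u\,g(1/\rho)$.

Let $h$ be the stationary probability that a given word begins with $H$. Table II gives

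$$4h\le g(\rho)\le4h+1,\qquad4(1-h)\le g(1/\rho)\le4(1-h)+1 .$$

Consequently

$$4\le g(\rho)+g(1/\rho)\le6 .\tag{6}$$

*Averaging.* Return to the true chain, stopped if a side becomes shorter than $cR$. Divide time into blocks of length $S=R^{1/4}$.

In each block, couple the chain to the one with rates frozen at the start of the block. The rates change by $O(1/R)$ per jump, so the two chains differ with probability $O(S^2/R)$. This changes the mean displacement by $O(S^3/R)=o(1)$.

By the loss of memory, the conditional mean displacement of a vertical side in a block is $Sv\,g(\rho)+O(1)$. Its conditional variance is $O(S^2)$. Horizontal sides are treated in the same way.

Over $O(R/S)$ blocks, the errors in the means add up to $O(R/S)$. By Doob's inequality, the fluctuations are $O(\sqrt{RS})$. Both are $o(R)$. Gronwall's inequality now gives convergence to Eq. (4), and taking $c$ small removes the stopping. Part (i) follows from Eq. (6). ∎

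### C. Anisotropy: proof of Theorem 2(ii) and (iii)

Consider the two words at the ends of a vertical side. The *depth* of a letter $H$ is the number of letters $V$ before it in its word. Let $D_1\le D_2$ be the two smallest depths among all letters $H$ of both words. The test functions below are set to zero when a depth they involve is infinite.

Put $p=\pi(D_1=0)$ and $q=\pi(D_2=0)$. From Table II and $h\le p$,

$$2p\le g(\rho)\le2p+2q,\qquad4-4p\le g(1/\rho)\le4 .\tag{7}$$

Sweeps of the vertical side act as follows.

- If $D_1\ge1$, both depths change together by $\pm1$, at rate $2v$ each way.
- If $D_1=0<D_2$, both increase by one at rate $2v$. Also, $D_2$ alone changes by $\pm1$, at rate $v$ each way.
- If $D_2=0$, both increase by one at rate $2v$. Also, $D_2$ alone increases by one, at rate $v$ or $2v$.

Horizontal sweeps insert an $H$ at depth 0 in each word at rate $3u$. This rate drops to $2u$ if the word at the other end of the horizontal side begins with $H$. They insert an $H$ at depth 1 at rate $u$ if the word begins with $V$. Deletions of $H$ require $D_1\le1$, and never lower $D_1$ or $D_2$.

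*Two stationarity inequalities.* Define $z\in(0,1)$ by $(1-z)^2=4\rho z$. If $D_1\ge1$, then

$$\mathcal L_0z^{D_1}\le8uz^{D_1}+6u(1-z^{D_1})+2u(z-z^{D_1})=(6+2z)u .$$

If $D_1=0$, then $\mathcal L_0z^{D_1}\le-2v(1-z)$. Since $\pi(\mathcal L_0\phi)=0$ for bounded $\phi$,

$$(1-z)\,p\le\rho\,(3+z)(1-p).\tag{8}$$

Now let $z\ge1/3$. In the three cases listed above, $\mathcal L_0z^{D_2}$ is at most $8uz$, $(6+z)u$ and $-3v(1-z)$, respectively. In the first case we use the fact that an insertion of $H$ replaces $D_2$ by $D_1$. In the second, the vertical sweeps contribute $v(1-z)(z^{-1}-3)z^{D_2}\le0$. Hence

$$3(1-z)\,q\le\rho\,[\,8z(1-p)+(6+z)(p-q)\,].\tag{9}$$

*Aspect ratio at least four.* If $\rho\le1/4$, then $z\ge3/8$, and Eq. (8) gives $p/(1-p)\le45/32$.

Suppose that $q\ge1-p$. Then $p-q\le\frac{13}{32}(1-p)$. Dividing Eq. (9) by $(1-z)(1-p)$ gives

$$3\le2(1-z)+\frac{(1-z)(6+z)}{4z}\cdot\frac{13}{32}\le\frac54+\frac{85}{32}\cdot\frac{13}{32}<3,$$

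a contradiction. So $p+q<1$, and by Eqs. (6) and (7),

$$g(\rho)<2<g(1/\rho)\qquad\text{for }\rho\le1/4 .\tag{10}$$

*Small $\rho$.* We have $1-z=2\sqrt\rho+O(\rho)$, so Eq. (8) gives $p=O(\sqrt\rho)$.

Let $y=1-\eta$ with $\sqrt\rho\le\eta\le1/2$. Stationarity of $y^{D_1}$ gives $\eta^2\,\pi(y^{D_1};D_1\ge1)\le\eta p+C\rho$. Therefore

$$\pi(y^{D_1})\le C\sqrt\rho/\eta .\tag{11}$$

In particular, $\pi(D_1\le1)=O(\sqrt\rho)$.

The pointwise bounds leading to Eq. (8) are equalities unless $D_1\le1$ or one of the other two words begins with $H$. These events have probability $O(\sqrt\rho)$, and on them the defect is $O(u)$. Thus Eq. (8) is an equality up to $O(\rho^{3/2})$, and

$$p=2\sqrt\rho+O(\rho).$$

To bound $q$, apply $\mathcal L_0$ to $y^{D_2-D_1}$. In the three cases, vertical sweeps contribute at most $0$, $v\eta^2/y$ and $-v\eta$. Horizontal sweeps contribute at most $Cu\,y^{D_1}$, because an insertion makes the difference of depths at least $D_1-1$, and a deletion requires $D_1\le1$. With Eq. (11),

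$$\eta\,q\le C\eta^2\sqrt\rho+C\rho^{3/2}/\eta .$$

Taking $\eta=\rho^{1/3}$ gives $q=O(\rho^{5/6})$. Part (ii) now follows from Eq. (7).

*Collapse.* Along a solution of Eq. (4),

$$\frac{d\ln\rho}{d\ln(ab)}=\frac{g(1/\rho)-g(\rho)}{g(1/\rho)+g(\rho)},\qquad\frac{d\ln a}{d\ln(ab)}=\frac{g(\rho)}{g(1/\rho)+g(\rho)} .$$

By Eq. (10), part (ii) and continuity, the first ratio is at least some $c>0$ for $0<\rho\le1/4$. Thus $\rho$ decreases, and $\rho\le C(ab)^c$.

The second ratio is then $O((ab)^{c/2})$, which is integrable as $\ln(ab)\to-\infty$. Hence $a\to a_*>0$.

Finally, part (ii) gives $db/d\tau\to-8/a_*$ and $da/d\tau\sim-8/\sqrt{ab}$. Integration yields Eq. (5). ∎

## V. Discussion

All the polygons visited have the same energy, so the motion is not driven by a reduction of interfacial energy. Its origin is the entropy of the trails. A corner between two caps can receive both letters. The number of possible trails then grows exponentially with their length, which produces a steady drift, as for random walks on free products [12]. Next to a step, the second letter is scarce, and there is no drift on the Allen-Cahn time scale.

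The reduction to states of equal energy in Lemma 2 follows the approach used by Beltrán, Gois and Landim for the lattice gas [11].

Our results give a precise form to several observations of Ref. [8].

- The activation energy is $J-K$, as proposed there.
- The long sides of an elongated rectangle move faster than the short ones, by a factor asymptotic to $\sqrt{b/a}$ times $a/b$ when measured by the relative change of the dimension they reduce. That is, $d\ln b/d\ln a\sim\sqrt{a/b}$. This produces plates. Crystalline curvature flow, which is Eq. (4) with constant $g$, would instead preserve $a/b$.
- A square remains a square in the limit. Since a sweep alters a trail only next to its corner, the trails form spikes along the (11) directions.

The results also separate two effects that appear together in the simulations. Rectangles have corner barriers and accumulate vacancies at their vertices, yet their area decreases at an Allen-Cahn rate. These two features do not by themselves lower the exponent. Among the polygons considered here, the exponent drops exactly when no two caps are adjacent. It is plausible that a mixture of both kinds of boundary contributes to the effective exponents of Ref. [8], but we have not proved this.

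The scope of the theorems is limited in the following ways. They concern one domain with a monolayer coating and no bulk vacancies, not the structure factor after a quench. Condition (2) requires lower temperatures than those of the simulations. The lower bounds of Theorem 1 also bound the lifetime of the domain, but its upper bounds concern only the first macroscopic displacement. The exact exponent in Theorem 1(ii), the fate of rectangles with $1<a_0/b_0<4$, and the range $K\ge J$ are not settled here.

## VI. Summary

We have derived the low-temperature motion of a vacancy-coated antiphase boundary from the microscopic BEG dynamics, for all $|K|<J$. The time scale is algebraic in the domain size for every polygon. The exponent is $1/2$ when two caps are adjacent. Otherwise it lies between $1/3$ and $3/7$, and it equals $1/3$ when the caps start with straight trails. Rectangles obey Eq. (4), with a function $g$ that does not depend on the couplings. Those with aspect ratio at least four collapse to needles, with exponents $1$ and $1/2$ for their two sides.
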